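# Small weight codewords of C₂(Q): a short proof by counting coranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edoukou, Hallez, Rodier and Storme proved that if a quadric meets a non-singular quadric Q of PG(N,q), N ≥ 4, in sufficiently many points, then their pencil contains a pair of hyperplanes. This determines the small weight codewords of the functional code C₂(Q). We give a one-page proof, valid for all N ≥ 4 and all q. It rests on the fact that the coranks of the members of the pencil add up to at most N+1. The proof lowers their threshold in every case except Q⁻(5,q), and our thresholds are attained for N = 4, 5, 6.

## 1. The theorem

Let q be any prime power, let N ≥ 4, and put n = N+1 and $\theta_m=q^m+\dots+q+1$. For a quadratic form h in n variables over $\mathbb F_q$, let Z(h) be its set of zeros in PG(N,q). Call h *split* if it is the product of two independent linear forms over $\mathbb F_q$, so that Z(h) is a pair of hyperplanes.

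Fix a non-singular quadric Q = Z(f) and a quadratic form g that is not a multiple of f. Put
$$
\mathcal P=\{f\}\cup\{g+tf: t\in\mathbb F_q\},\qquad V=Q\cap Z(g),\qquad E=|V|-\theta_{N-2}.
$$

**Theorem.** *If E > B, where B is given below, then the pencil $\mathcal P$ has a split member.*

| Q | B | threshold for E in [1] |
|---|---|---|
| Q(4,q) | $5q$ | $10q$ |
| Q⁺(5,q) | $4q^2-2q$ | $4q^2-q$ |
| Q⁻(5,q) | $2q^2+2q$ | $2q^2+2q$ |
| N ≥ 6 | $2q^{N-3}+q^{N-4}$ | $2q^{N-3}+2q^{N-4}+q^{N-5}+\dots+q$ |

### Previous results

With the thresholds of the last column, this is the main theorem of Edoukou, Hallez, Rodier and Storme [1, Theorem 2.1, Corollary 2.6, Theorem 3.4]. Theirs is the only proof I know. It first finds, by averaging, a cone over Q⁺(3,q) in the pencil. It then has three parts.

- For N ≥ 6 and Q⁻(5,q), a short argument covers the cone by subspaces of codimension 2.
- For Q⁺(5,q), three lemmas treat the possible positions of the vertex of the cone.
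- For Q(4,q), a lemma and three theorems analyse lines, transversals and reguli inside V.

The last two parts make up most of the proof, and both use Bézout's theorem.

Upper bounds for |V| that allow split members are due to Leep and Schueller [2], to Edoukou [3] for N = 3, 4, and to Edoukou, Ling and Xing [4]. For N ≥ 4 these bounds are at least $2q^{N-2}$, so they do not give the theorem.

### What is new

We keep the count over the pencil as an exact identity and bound its terms using the degree of the discriminant. One lemma then replaces the whole analysis of Q(4,q) and Q⁺(5,q), each of which now takes one line. The same lemma settles N ≥ 6. Bézout's theorem and the configurations of lines and planes are no longer needed. The smaller thresholds are a by-product, and Section 3 gives the sharpness examples.

The ingredients are classical. Counting over a pencil goes back at least to Weil [5], and is used in [1, 2]. The comparison of corank with root multiplicity belongs to the classical theory of pencils. Kneser's half-discriminant (see [6, §2]) makes it work in characteristic 2. We prove what we need of both. For Q⁻(5,q) alone we keep the covering idea of [1], and we give that argument in full.

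## 2. Proof

We quote only the classification of quadrics and their sizes [7, Chapter 22]. After a linear change of variables, a non-zero quadratic form h is one of
$$
\begin{array}{ll}
x_1x_2+\dots+x_{r-1}x_r & (\varepsilon=1),\\
x_1x_2+\dots+x_{r-2}x_{r-1}+ax_r^2,\quad a\ne0 & (\varepsilon=0),\\
x_1x_2+\dots+x_{r-3}x_{r-2}+\varphi(x_{r-1},x_r),\quad \varphi\text{ irreducible} & (\varepsilon=-1).
\end{array}
$$
Here r = r(h) is the *rank*, n − r is the *corank*, and ε = ε(h) is the *sign*. Non-singular means r = n. In PG(N,q), for any N ≥ 1,
$$
|Z(h)|=\theta_{N-1}+\varepsilon\, q^{N-r/2}. \tag{1}
$$
The elliptic quadric Q⁻(5,q) contains no plane.

### The count

A point of V is a zero of all q+1 members of $\mathcal P$, and any other point is a zero of exactly one. So $\sum_{h\in\mathcal P}|Z(h)|=\theta_N+q|V|$. Substituting (1) and using $(q+1)\theta_{N-1}-\theta_N=q\theta_{N-2}$, we get
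$$
E=\sum_{h\in\mathcal P}\varepsilon(h)\,q^{N-1-r(h)/2}. \tag{2}
$$

### The coranks

**Lemma.** *The coranks of the members of $\mathcal P$ add up to at most n.*

*Proof.* Let M be the matrix of second partial derivatives of the generic form $\sum_{i\le j}a_{ij}x_ix_j$. Put Δ = det M for n even and Δ = ½ det M for n odd. For n odd, M is alternating of odd order modulo 2, so det M ≡ 0 (mod 2). Thus in both cases $\Delta\in\mathbb Z[a_{ij}]$, homogeneous of degree n.

A linear substitution T multiplies Δ by (det T)². On the three normal forms with r = n, the value of Δ is ±1, ±a and ±disc φ, all non-zero. Hence Δ(f) ≠ 0, and D(t) = Δ(g+tf) is a polynomial of degree exactly n.

Suppose that $h=g+t_0f$ has corank c. Choose coordinates in which $x_1,\dots,x_c$ do not occur in h. Then the coefficients $a_{ij}$ of $g+tf=h+(t-t_0)f$ with i ≤ c are divisible by $t-t_0$. Every monomial of Δ has at least c such factors, one from each of the first c rows of M. So $t_0$ is a root of D of multiplicity at least c. The multiplicities add up to at most n, and f has corank 0. ∎

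### Proof of the Theorem

Assume that no member is split, that is, none has (r,ε) = (2,1). We show that E ≤ B.

Call a member *large* if (r,ε) = (4,1), and let k be the number of large members. Each contributes $q^{N-3}$ to (2). Any other member with a positive contribution has rank at least 6, and so contributes at most $q^{N-4}$. Together with the Lemma, this gives
$$
E\le kq^{N-3}+(q+1-k)q^{N-4},\qquad k\le\frac{N+1}{N-3}. \tag{3}
$$
The bound on E increases with k. If k ≤ 1, it gives $E\le 2q^{N-3}\le B$. **This settles all N ≥ 8**, and we may assume k ≥ 2.

**N = 7.** Two large members use up the total corank 8. The other members have rank 8, so $E\le 2q^4+(q-1)q^2<B$.

**N = 6.** Two large members use up 6 of the total corank 7. The other members have rank 7 and contribute 0, except for at most one of rank 6. So $E\le 2q^3+q^2=B$.

**N = 4.** No member has rank 6 or more, so $E\le kq\le 5q=B$.

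**Q⁺(5,q).** Here k ≤ 3, so (3) gives $E\le 3q^2+(q-2)q=B$.

**Q⁻(5,q).** The set V lies on a large member, say $x_1x_2=x_3x_4$. This quadric is the union of the q+1 solids
$$
\lambda x_1=\mu x_3,\quad \lambda x_4=\mu x_2,\qquad (\lambda:\mu)\in \mathrm{PG}(1,q).
$$
Since Q contains no plane, the restriction of f to a solid is neither zero nor split. By (1), it has at most $(q+1)^2$ zeros. So $|V|\le(q+1)^3=\theta_3+B$. ∎

The proof is complete. The remaining sections give examples and consequences.

## 3. The thresholds are attained for N = 4, 5, 6

Each pencil below has a non-singular member and no split member, and (2) gives E = B.

**N = 4, q ≥ 5.** Choose $p(t)=t^3+c_2t^2+c_1t+c_0$ with three distinct roots in $\mathbb F_q^*$. Put
$$
u=x_1x_2+z(x_3-c_0x_4+c_1z),\qquad v=x_3x_4+z(x_1-x_2+c_2z).
$$
Both forms are large. For t ≠ 0,
$$
u+tv=(x_1-tz)(x_2+tz)+(x_3-c_0z/t)(tx_4+z)+\frac{p(t)}{t}z^2 .
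$$
So five members are large and the other q−4 have rank 5. Hence E = 5q.

**N = 5, q ≥ 3.** Let ψ be a binary form of rank 2 and sign ε = ±1. For distinct $a,b,c\in\mathbb F_q$, put
$$
f=\psi(x_1,x_2)+\psi(x_3,x_4)+\psi(x_5,x_6),\qquad g=a\psi(x_1,x_2)+b\psi(x_3,x_4)+c\psi(x_5,x_6).
$$
Signs are unchanged by non-zero scalars, and they multiply when forms of even rank in disjoint variables are added. So three members are large, and the other q−2, including f, have rank 6 and sign ε. Hence $E=3q^2+\varepsilon(q-2)q$, which equals B for both signs.

**N = 6, q ≥ 3.** The forms $u=x_1x_2+x_3(x_3+z)$ and $v=x_4x_5+x_6(x_6+z)$ are large, and
$$
u+tv=x_1x_2+tx_4x_5+(x_3+tx_6)(z+x_3-tx_6)+t(t+1)x_6^2 .
$$
This has (r,ε) = (6,1) for t = −1, and rank 7 for t ≠ 0, −1. Hence $E=2q^3+q^2$.

## 4. Consequences for the code

The code C₂(Q) consists of the words $(g(P))_{P\in Q}$, where g runs over all quadratic forms and a coordinate vector is fixed for each point P. Put $l=\lfloor N/2\rfloor$ and ε = ε(f). If g is not a multiple of f, its word has weight
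$$
|Q|-|V|=q^{N-1}+\varepsilon q^l-E. \tag{4}
$$
Every non-zero term of (2) has even rank r ≤ N+1, and so is divisible by $q^{l-1}$. Thus all weights are divisible by $q^{l-1}$, a fact derived in [1] from the Ax–Katz theorem.

For completeness, we give the enumeration of [1, §4] in compact form, using the standard description of the sections of Q [7, Chapter 22]. Let g be split, with $Z(g)=H_1\cup H_2$ and $S=H_1\cap H_2$. Then $|V|=|Q\cap H_1|+|Q\cap H_2|-|Q\cap S|$. This gives
$$
E=q^{N-2}+jq^{l-1}, \tag{5}
$$
with j as follows.

**N = 2l+1.** Write $H_i=P_i^\perp$, using the polarity of Q. Suppose that a of the points $P_1,P_2$ lie on Q, and that the line $P_1P_2$ meets Q in b points, where b ∈ {0, 1, 2, q+1}. Then $|Q\cap H_i|$ is $\theta_{N-2}+\varepsilon q^l$ if $P_i\in Q$, and $\theta_{N-2}$ otherwise. Also $|Q\cap S|=\theta_{N-3}+\varepsilon(b-1)q^{l-1}$. Therefore
$$
\varepsilon j=aq-b+1\in\{-1,\ 0,\ 1,\ q-1,\ q,\ 2q-1\}.
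$$
There are $\lambda_b\binom ba\binom{q+1-b}{2-a}$ pairs of type (a,b), where $\lambda_b$ is the number of lines meeting Q in b points. Each point of Q lies on $m=\theta_{N-3}+\varepsilon q^{l-1}$ lines of Q, so
$$
\lambda_{q+1}=\frac{|Q|\,m}{q+1},\qquad \lambda_2=\frac{|Q|\,q^{N-1}}2,\qquad \lambda_1=|Q|(\theta_{N-2}-m).
$$
The rest of the $\theta_N\theta_{N-1}/(q+1)$ lines are counted by $\lambda_0$.

**N = 2l.** A hyperplane meets Q in $\theta_{N-2}+\sigma q^{l-1}$ points, with σ ∈ {0, ±1}. The numbers of hyperplanes of these types are $h_0=\theta_{N-1}$ and $h_\pm=q^l(q^l\pm1)/2$.

Similarly, $|Q\cap S|=\theta_{N-3}+\tau q^{l-1}$ with τ ∈ {0, ±1}. There are $s_\pm=\theta_{N-1}q^{l-1}(q^{l-1}\pm1)/2$ subspaces S with τ = ±1. Each of these lies in one hyperplane with σ = 0 and in q hyperplanes with σ = τ.

Therefore $j=\sigma_1+\sigma_2-\tau\in\{0,\pm1,\pm2\}$, with the following numbers of pairs.

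| j | number of pairs |
|---|---|
| ±2 | $\binom{h_\pm}2-\binom q2s_\pm=(q^N-1)q^{N-1}(q-2)/8$ |
| ±1 | $h_0h_\pm+\left(\binom q2-q\right)s_\pm$ |
| 0 | $\binom{h_0}2+h_+h_-+q(s_++s_-)$ |

For q ≥ 3, in both parities of N, the listed values of j are distinct and all occur.

**Corollary.** *Suppose that*

- *q ≥ 8 if N = 4;*
- *q ≥ 5 if Q = Q⁻(5,q);*
- *q ≥ 4 if Q = Q⁺(5,q) or N = 6;*
- *q ≥ 3 if N ≥ 7.*

*Then the words of split forms are lighter than all other non-zero words of C₂(Q). So (4) and (5) give the five (N even) or six (N odd) smallest non-zero weights. The number of words of each such weight is q−1 times the corresponding number of pairs.*

*Proof.* The least value of (5) exceeds B. For Q(4,q), Q⁻(5,q), Q⁺(5,q) and Q(6,q), this says respectively
$$
q>7,\qquad q^2-4q-1>0,\qquad q^2-4q+1>0,\qquad q^2-2q-3>0.
$$
For N ≥ 7, it follows from j > −2q and $q^{N-2}-B=(q^2-2q-1)q^{N-4}\ge 2q^l$.

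The forms g and g+tf give the same word. So, by the Theorem, any g that is not a multiple of f gives either the word of a split form or a word heavier than all of those.

The weights given by (4) and (5) are positive, so only multiples of f give the zero word. The difference of two split forms has rank at most 4, so it is not a non-zero multiple of f. Hence distinct split forms give distinct words. Each pair of hyperplanes comes from exactly q−1 split forms. ∎

Since B never exceeds the threshold of [1], the Corollary covers every case in which that threshold separates the words of split forms from the rest. Some restriction on q is necessary. For N = 4 and q = 5, the example of Section 3 has E = 25, the same value as a split form with j = 0.
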